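\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Surgery on ribbon links inside the 4--sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larson proved that $1/n$ surgeries on the components of a ribbon link yield a homology sphere that embeds smoothly in $S^4$. For a slice link he obtained an embedding in a homotopy 4--sphere, and in $S^4$ when the denominators are even. We give an elementary proof of this theorem. The embeddings in $S^4$ are written down directly, by altering the equator near a planar surface. They require neither Gluck twists nor Kirby calculus, since the ambient 4--sphere is never changed.
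\end{abstract}
\maketitle

\begin{section}{introduction}

Given a compact oriented surface $P$ in $S^3$, we can cut $S^3$ open along $P$ and close it up again using Dehn twists. As Lickorish \cite{Lick} observed, this amounts to Dehn surgery on the twisting curves, with coefficients of the form $1/n$. Here we take $P$ to be planar, and we carry out the operation on the equator of $S^4$ without leaving $S^4$.

Our motivation is the main embedding theorem of Larson \cite[Theorem 5.6]{Lar}. Let $M_L$ be the result of $1/n_i$ surgery on the components $L_i$ of a slice link $L$. The theorem says that $M_L$ embeds in a homotopy 4--sphere, and that it embeds in $S^4$ if $L$ is ribbon or if all the $n_i$ are even. Larson doubles the slice disks, performs powers of the Gluck twist on the resulting 2--spheres, and finds $M_L$ as a cross section of the new 4--manifold.

That 4--manifold must then be recognized as $S^4$. In the ribbon case this is the substantial step, and Larson quotes the theorem that Gluck twists on ribbon 2--knots are standard (which is needed for links as well as for knots). It can be proved by handle calculus \cite[Exercise 6.2.11(b)]{GS}, by 0--concordance \cite{Mel}, or by a calculus of framed circles in 4--manifolds \cite{HMY}. Alternatively, one can thicken a contractible 4--manifold bounded by $M_L$ and cancel 5-dimensional handles, in the manner of Mazur \cite{Maz} and Andrews and Curtis \cite{AC}. Each of these routes builds a 4--manifold and afterwards identifies it, which suggests the following.

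\begin{question}
Can $M_L$ be constructed directly in the 4--sphere that we started with?
\end{question}

We will see that it can. A rotation in $\mathbb{R}^3$ shows that twisting along \emph{all} the boundary curves of a planar surface can be done inside $S^4$, provided that the holes form a zero-framed slice link. For annuli this is the statement about even denominators. For a ribbon link we obtain a planar surface by cutting holes around the ribbon singularities. The twists around the holes are unwanted, but the holes form an unlink, and so these twists can be cancelled in advance without changing $S^3$. Beyond basic differential topology, we use only the textbook facts about Dehn surgery recalled in Section \ref{twists}.

Several of the ingredients are old. Rotating a 3--manifold bounded by a 2--knot is an idea of Gluck \cite{Gluck}. Lemma \ref{rotate} combines the belt trick with a well-known relation among the boundary twists of a punctured 3--sphere (see for example \cite{HW}). Inserting the trace of an isotopy is the usual way to embed open books \cite{PPS}, and the closest work of this kind is that of Lawande and Saha \cite{LS}, who use sphere twists to embed planar open books in 4--manifolds, including $S^4$. What appears to be new is the application to a planar surface that need not be a page, by way of slice disks for its holes, together with the preliminary surgery that removes the unwanted twists.

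\begin{subsection}{Organization}
Section \ref{basics} fixes definitions and recalls what we need about Dehn surgery. The construction inside $S^4$ occupies Section \ref{planar}, and in Section \ref{embed} we prove all three parts of Larson's theorem.
\end{subsection}

\end{section}

\begin{section}{the basics}\label{basics}

We work in the smooth category and round corners as necessary. The coefficient $1/0$ denotes the trivial surgery.

\begin{subsection}{Slice and ribbon links}

A link in $S^3$ is \emph{slice} if its components bound disjoint properly embedded disks in $B^4$. Linking numbers in $S^3$ are intersection numbers in $B^4$. Hence the components of a slice link have pairwise linking number zero, and a vector field giving the zero framing of a component extends to a nowhere zero normal field on its slice disk.

A link is \emph{ribbon} if it bounds an immersion $r \colon E \to S^3$ of a disjoint union of disks whose self-intersections are disjoint \emph{ribbon singularities}. Such a singularity is an arc of transverse double points with two preimage arcs, one properly embedded in $E$ and one in the interior of $E$. We call the second a \emph{slit}. (This is the usual equivalent form of the condition that the link bound slice disks without local maxima.)

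\end{subsection}

\begin{subsection}{Dehn twists and surgery}\label{twists}

Let $P \subset S^3$ be a compact oriented surface, thickened in the positive normal direction to $P \times [0,1]$, and let $f$ be a diffeomorphism of $P$ that is the identity near $\partial P$. We write $S^3(f)$ for the result of removing $P \times [0,1]$ and gluing it back by $f$ on $P \times \{1\}$ and by the identity on the rest of its boundary. The following facts are classical; see \cite{Lick} and \cite[Chapter 9]{Rol}.

\begin{enumerate}[(A)]
\item If $f$ is a product of $n_j$-th powers of Dehn twists along disjoint curves $\gamma_j \subset P$, then $S^3(f)$ is the result of $1/n_j$ surgery on the $\gamma_j$, measured in the framing induced by $P$. (We choose the handedness of a Dehn twist to make this sign correct.)
\item Surgery on an unlink with coefficients of the form $1/n_j$ returns $S^3$.
\end{enumerate}

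Applying (A) to an annulus shows that \emph{parallel surgeries add}. That is, $1/a$ and $1/b$ surgery on the two boundary curves of a zero-framed annulus is the same as $1/(a+b)$ surgery on its core. The identification is the identity outside a neighborhood of the annulus.

\end{subsection}

\end{section}

\begin{section}{Twisting along planar surfaces}\label{planar}

We begin with a model. Take a closed round ball in $\mathbb{R}^3$ and remove the interiors of $k \geq 0$ disjoint round balls inside it, with all $k+1$ centers on the $x$--axis. Call the result $V_k$. The plane $z=0$ meets $V_k$ in a disk with $k$ holes, which we call $P_k$. Let $\delta \colon P_k \to P_k$ be the product of the Dehn twists along curves parallel to the $k+1$ boundary components.

\begin{lemma}\label{rotate}
There is an isotopy $F_t$ of $V_k$, fixed near $\partial V_k$, such that $F_0$ is the identity and $F_1$ restricts to $\delta$ on $P_k$.
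\end{lemma}

\begin{proof}
Give the boundary spheres disjoint collars made of concentric spheres. Choose a function $\theta \colon V_k \to [0,2\pi]$ that is constant on each of these spheres, equals $0$ near $\partial V_k$, and equals $2\pi$ outside the collars and near their other ends. Then $\theta$ is invariant under rotation about the $x$--axis. Hence rotating each point $p$ about that axis through the angle $s\,\theta(p)$, for $0 \leq s \leq 1$, defines an isotopy starting at the identity.

The final map is the identity outside the collars, and it rotates each concentric sphere through the angle $\theta$. Now, separately in each collar, turn the axis of rotation about the center of that collar until it is vertical. Since $\theta$ is $0$ or $2\pi$ near the ends of the collars, this is an isotopy supported in their interiors. The map we reach preserves $P_k$, and it acts by a full twist on each annulus where $P_k$ meets a collar. Turning an axis up or down gives twists of opposite handedness, so we can make these choices to obtain $\delta$.
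\end{proof}

Next we place this model in $S^4$.

\begin{definition}
Let $P \subset S^3$ be an oriented surface whose components are disks with holes, and let $U \subset \partial P$ consist of the boundaries of the holes. We call $P$ \emph{admissible} if $U$ is a slice link and $P$ induces the zero framing on each component of $U$.
\end{definition}

The components of $U$ generate $H_1(P)$, so the Seifert form of an admissible surface vanishes. In particular $P$ induces the zero framing on the outer boundary curves too.

\begin{proposition}\label{main}
Let $P$ be admissible, and choose an integer $n_i$ for each component of $P$. Perform $1/n_i$ surgery on every boundary curve of the $i$-th component, for all $i$. Then the resulting 3--manifold embeds in $S^4$.
\end{proposition}

\begin{proof}
By (A) the 3--manifold is $S^3(f)$, where $f = \delta^{n_i}$ on the $i$-th component of $P$.

Write $S^4 = B^4_- \cup (S^3 \times [-1,1]) \cup B^4_+$, and identify $S^3$ with the equator $S^3 \times \{0\}$. Push $U$ slightly into the interior of $P$, and choose slice disks for $U \times \{\pm 1\}$ in $B^4_\pm$. The normal direction to $U$ in $P$ gives the zero framing, so it extends over these disks. Thickening the disks in this direction gives 3-dimensional 2-handles attached to $P \times [-1,1]$. Let $V \subset S^4$ be the union of $P \times [-1,1]$ and these handles. It meets the equator exactly in $P$.

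Abstractly, a component of $V$ is a slab $P_k \times [-1,1]$ with a dome over each end of each of its $k$ tunnels. This is a 3--ball with $k$ cavities, with the ball and each cavity bisected by the middle plane. Thus each component of the pair $(V,P)$ is a copy of some $(V_k,P_k)$. Using the $n_i$-th power of $F_t$ on the $i$-th component, we get an isotopy $G_t$ of $V$, fixed near $\partial V$, with $G_0$ the identity and $G_1|_P = f$. We parametrize it to be stationary for $t$ near $0$ and $1$.

Since $V$ is orientable it is two-sided in $S^4$. Near the equator it is the product of $P$ with an interval, so it has a thickening $V \times [0,1] \subset S^4$ that meets the equator exactly in $P \times [0,1]$. Replace this part of the equator by the trace of the isotopy:
\[
M = \big( S^3 \setminus (P \times [0,1]) \big) \cup \big\{ (G_t(p),t) : p \in P,\ t \in [0,1] \big\}.
\]
The trace is embedded in $V \times [0,1]$. As a set it agrees with $P \times [0,1]$ near $\partial(V \times [0,1])$, because $G_t$ is the identity near $\partial V$ and $G_t(P) = P$ for $t$ near $0$ and $1$. Therefore $M$ is a smooth closed submanifold of $S^4$. The parametrization $(p,t) \mapsto (G_t(p),t)$ of the trace is $f$ on $P \times \{1\}$ and the identity on the rest of the boundary, and so $M$ is diffeomorphic to $S^3(f)$.
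\end{proof}

\end{section}

\begin{section}{Embedding homology spheres}\label{embed}

Larson's theorem now comes down to choosing the surface $P$.

\begin{theorem}[\cite{Lar}]\label{larson}
Let $L = L_1 \cup \dots \cup L_m$ be a link in $S^3$, let $n_1, \dots, n_m$ be integers, and let $M_L$ be the result of $1/n_i$ surgery on each $L_i$.
\begin{enumerate}
\item If $L$ is ribbon, then $M_L$ embeds smoothly in $S^4$.
\item If $L$ is slice and every $n_i$ is even, then $M_L$ embeds smoothly in $S^4$.
\item If $L$ is slice, then $M_L$ embeds smoothly in a homotopy 4--sphere.
\end{enumerate}
\end{theorem}

The first two parts will follow from Proposition \ref{main}. For the third there is no 4--sphere to recognize, and we claim no novelty. We give the standard argument, which goes back to Gordon \cite{Gor} for knots and produces the same homotopy sphere as in \cite{Lar}. The case of coefficients $\pm 1$ also appears in work of Budney and Burton \cite{BB}.

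\begin{proof}
(1) Let $r \colon E \to S^3$ be a ribbon immersion bounded by $L$, and orient $E$. Surround the slits by small disjoint disks $d_j$ in the interior of $E$, missing the properly embedded singular arcs. Every double point has one preimage inside some $d_j$ and one outside all of them. Hence $r$ embeds both $\bigcup d_j$ and $E \setminus \bigcup \operatorname{int} d_j$. Let $P$ be the image of the latter. The boundaries $U_j$ of its holes span the disjoint embedded disks $r(d_j)$, which induce the same framings as $P$. So the $U_j$ form a zero-framed unlink, and $P$ is admissible. Put $a_j = n_i$ when $d_j$ lies in the disk bounded by $L_i$.

Let $U_j'$ be a small pushoff of $U_j$ in the direction normal to $P$. The $U_j'$ form an unlink, and they miss all of $r(E)$ because no $U_j$ contains a double point. Perform $-1/a_j$ surgery on each $U_j'$, using tubular neighborhoods disjoint from $r(E)$. By (B) the result is again a 3--sphere. It still contains $P$ and the disks $r(d_j)$, so $P$ is admissible there as well. In particular, the zero framings of $\partial P$ in the old and new 3--spheres agree, since both are induced by $P$.

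Now apply Proposition \ref{main} in the new 3--sphere. In terms of the original one, the manifold that we have embedded in $S^4$ is given by the surgery coefficients
\[
1/n_i \ \text{ on } L_i, \qquad 1/a_j \ \text{ on } U_j, \qquad -1/a_j \ \text{ on } U_j'.
\]
The curves $U_j$ and $U_j'$ cobound a thin zero-framed annulus, and these annuli are disjoint from one another and from $L$. Since parallel surgeries add, the surgeries on $U_j$ and $U_j'$ cancel. What remains is $M_L$.

(2) Let $P$ be a union of thin zero-framed annuli with cores $L_i$. Each is a disk with one hole, and the boundaries of the holes form a copy of $L$, so $P$ is admissible. Apply Proposition \ref{main} with the integers $n_i/2$. The two surgeries on the boundary of the $i$-th annulus add up to $1/n_i$ surgery on $L_i$, so the embedded manifold is $M_L$.

(3) Let $\Delta_i \times D^2$ be disjoint tubular neighborhoods of slice disks for $L$ in $B^4$, with both factors regarded as the unit disk in $\mathbb{C}$. Each is a 2-handle attached to the rest of $B^4$ along $\Delta_i \times \partial D^2$. Form $W$ by reattaching these handles using the maps $(z,w) \mapsto (w^{n_i}z,w)$. Only the framings have changed, so $W$ is homotopy equivalent to $B^4$. On the boundary, the meridian of the solid torus $\partial \Delta_i \times D^2$ is now glued to a meridian plus $n_i$ zero-framed longitudes of $L_i$. Hence $\partial W = M_L$, and $M_L$ lies in the double of $W$. This double is simply connected by van Kampen's theorem, and it is a homology sphere because it bounds the contractible manifold $W \times [0,1]$. It is therefore a homotopy 4--sphere.
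\end{proof}

Note where the two hypotheses for embedding in $S^4$ enter. Proposition \ref{main} always twists along the holes as well as along $L$. When the denominators are even, the holes can be taken parallel to $L$ and made to supply half of the twisting. When $L$ is ribbon, they can be taken to form an unlink, and their twists can be undone beforehand.

\end{section}

\end{document}
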